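\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\DeclareMathOperator{\rt}{drt}
\DeclareMathOperator{\ir}{Irr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\F}{\mathbb{F}}\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{The Redundancy of Codes\\ for Noisy Duplication Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
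Data stored in DNA may suffer tandem duplications whose copies are inexact. Tang and Farnoud constructed $q$-ary codes of length $n$ that correct any number of exact duplications of length $k$ and one noisy duplication. Their redundancy, measured against an optimal code for exact duplications alone, is about $(2k+4)\log_q n$. We show that the optimal redundancy is $\log_q n+O(1)$, and attain it with polynomial-time encoding and decoding. The noisy copy may contain any number of substitutions and may lie on either side of the original, and the same code corrects a substitution at an unrestricted position instead. For $t\ge2$ such errors, we show that the optimal redundancy lies between $t\log_q n-O(1)$ and $(2t-1-\gamma_t+o(1))\log_q n$, where $\gamma_t>0$ is explicit and $\gamma_2=1/4$. The upper bound also holds for ordinary codes correcting $t$ insertions, deletions, and substitutions, for which the best previous coefficient was $2t-1$. In particular, two deletions can be corrected with redundancy $(11/4+o(1))\log_q n$.
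\end{abstract}

\section{Introduction}
DNA can hold a large amount of data for a long time, but the mechanisms that copy it make errors that are unusual in other media. One of these is the tandem duplication, in which a substring is repeated next to itself. The repeat is often imperfect, so a code for this medium should tolerate noise in the copies as well as the copies themselves.

Jain et al.~\cite{JFSB} found optimal codes for an unlimited number of exact duplications of a fixed length $k$. Tang et al.~\cite{TYSF} added one substitution to the channel, and their codes for correcting an unrestricted substitution have a smaller asymptotic rate. Tang and Farnoud~\cite{TF} showed that no rate need be lost for one \emph{noisy duplication}, whose copy differs from the original in one position. Their code spends about $(2k+4)\log_q n$ symbols more than the optimal code of~\cite{JFSB}. They left open whether this is best possible, as well as the cases of several noisy duplications, several substitutions in a copy, and copies of unknown direction.

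This paper treats all of these cases. Let $\rho_t(n)$ be the least number of additional symbols needed to correct $t$ noisy duplications together with any number of exact ones. For fixed $q$ and $k$ with $q+k\ge4$, we prove that
\begin{equation}\label{eq:one}
\rho_1(n)=\log_q n+O(1),
\end{equation}
and that for each fixed $t\ge2$,
\begin{equation}\label{eq:many}
t\log_q n-O(1)\le\rho_t(n)\le(2t-1-\gamma_t+o(1))\log_q n,
\end{equation}
where $\gamma_t>0$ is defined in~\eqref{eq:gamma}. The upper bounds hold for a stronger channel, in which each of the $t$ errors is an insertion of $k$ arbitrary consecutive symbols or a substitution at any position.

We map each word to a sequence that exact duplications leave unchanged and on which every other error acts by replacing one short substring. The closest earlier results therefore concern substring edits. For one such edit, Li et al.~\cite{LTLGF} obtained redundancy $\log n+O(\log\log n)$ by applying a Varshamov--Tenengolts (VT) sum to the parts of a content-defined partition, as Lenz and Polyanskii~\cite{LP} had done for bursts of deletions. Ye and Ge~\cite{YG} reduced the second-order term, and obtained $\log n+O(1)$ when the edit is required to change the length. That restriction excludes some of the errors in our channel. Our proof of~\eqref{eq:one} follows the same general approach and achieves $\log n+O(1)$ for all edits that change the composition of the sequence.

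For $t\ge2$ deletions or edits, Levenshtein's bound~\cite{Lev} has leading term $2t\log n$, which has recently been matched by efficient codes~\cite{GSY}. En Gad~\cite{EG} lowered the coefficient to $2t-1$, also for substring edits, and left its optimality open. Our proof of~\eqref{eq:many} shows that $2t-1$ is not optimal for codes correcting $t$ deletions or edits, for any $t\ge2$. From~\cite{EG} we take the plan of hashing linearly, allowing some confusable words to collide, and coloring the remaining conflicts by means of a count of bounded witnesses. The new ingredient is a hash that is algebraic for most edits and random only for a polynomially small fraction of them. Its algebraic part is a code of Yekhanin and Dumer~\cite{YD}.

We do not determine the optimal coefficient for $t\ge2$, and the upper bound in~\eqref{eq:many} is an existence result. The constants in all our bounds depend on $q$, $k$, and $t$, and we make no attempt to keep them small.

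Section~\ref{sec:pre} fixes notation and recalls the tools we need. Section~\ref{sec:channel} describes the effect of the channel, and Section~\ref{sec:codes} gives the constructions and bounds. The proofs are in the appendices.

\section{Notation and Preliminaries}\label{sec:pre}
Let $\Sigma_q=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$. Logarithms without a base are binary. We fix $q\ge2$ and $k\ge1$ with $q+k\ge4$, or equivalently $k(q-1)\ge2$. This excludes only $(q,k)=(2,1)$, where there are just $2n$ duplication roots.

An exact duplication ($k$-TD) turns $\bu\bv\bw$ into $\bu\bv\bv\bw$, where $|\bv|=k$. A noisy duplication ($k$-ND) turns it into $\bu\bv\bv'\bw$, where $\bv'$ is at Hamming distance $1$ from $\bv$. A \emph{general error} is either an insertion of $k$ arbitrary consecutive symbols or a substitution of one symbol, at any position. Thus a duplication with any number of substitutions in its copy, on either side of the original, is one general error.

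Undoing $k$-TDs in $\bx$ for as long as possible gives its root $\rt(\bx)$. Two words have a common descendant under $k$-TDs if and only if they have the same root~\cite{JFSB}. Hence the largest code of length $n$ correcting all $k$-TDs has size $M(n)$, the number of distinct roots of words in $\Sigma_q^n$.

Let $\ir(n)$ be the set of irreducible words of length $n$, that is, those equal to their roots. A word is irreducible exactly when $x_i=x_{i-k}$ never holds for $k$ consecutive values of $i$. So $|\ir(n)|=q^kz_{n-k}$, where $z_j$ counts the $q$-ary words of length $j$ avoiding $0^k$. Since $z_j=(q-1)(z_{j-1}+\dots+z_{j-k})$ for $j\ge k$, induction gives
\begin{equation}\label{eq:growth}
|\ir(n)|=\Theta(\theta^n),\qquad M(n)=\sum_{i\,:\,k\le n-ik\le n}|\ir(n-ik)|=\Theta(\theta^n),
\end{equation}
where $\theta>1$ solves $\theta^k=(q-1)(\theta^{k-1}+\dots+1)$.

The \emph{redundancy} of a code $C\subseteq\Sigma_q^n$ for a duplication channel is $\log_q(M(n)/|C|)$. We write $\rho_t(n)$ for the least redundancy of a code correcting any number of $k$-TDs and at most $t$ $k$-NDs, in any order. We define $\rho_t^+(n)$ in the same way with $t$ general errors, so that $\rho_t(n)\le\rho_t^+(n)$.

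Now let $V$ be a finite alphabet and fix $\ell\ge1$. A \emph{visible edit} replaces a substring $\ba$ by a word $\bb$, where $|\ba|,|\bb|\le\ell$ and some letter occurs a different number of times in $\ba$ than in $\bb$. The inverse of a visible edit is visible. Let $d(\bx,\by)$ be the least number of visible edits that turn $\bx$ into $\by$. A word is \emph{$L$-repeat-free} if no word of length $L$ occurs in it at two positions.

For $t\ge2$, let $r$ be the least prime greater than $(2t-2)!$, and put
\begin{equation}\label{eq:gamma}
\gamma_t=\frac1{ar+1},\qquad\text{where } a=\begin{cases}1,&t=2,\\ 2t-2,&t\ge3.\end{cases}
\end{equation}
For example, $\gamma_2=1/4$ and $\gamma_3=1/117$. We need two algebraic facts, the second of which is a variant of the construction in~\cite{YD}. Both are proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:power}
Over a field of characteristic $p>j$, let $\delta_1,\dots,\delta_j$ be nonzero. For any $g_1,\dots,g_j$, the system $\sum_i\delta_iX_i^e=g_e$, $e\in[j]$, has at most $j!$ solutions with pairwise distinct entries.
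\end{lemma}

\begin{lemma}[cf.~\cite{YD}]\label{lem:YD}
Let $\F$ be a finite field of characteristic $p>2t$, and let $\E$ be its extension of degree $r$. There is a map $\nu:\E\to\F^{r-2}$ such that any $2t$ of the vectors
\[
v(\lambda)=(1,\lambda,\dots,\lambda^{2t-2},\nu(\lambda))\in\F\times\E^{2t-2}\times\F^{r-2},\qquad\lambda\in\E,
\]
are linearly independent over $\F$.
\end{lemma}

\section{Noisy duplication channels}\label{sec:channel}
In this section we turn duplication errors into visible edits. Given $\bx\in\Sigma_q^n$ with $n\ge k$, set $x_i=\#$ for $i\notin[n]$. The \emph{state} $s_i$ at time $i$ is the vector in $V=(\Sigma_q\cup\{\#\})^{\Z_k}$ whose coordinate $j\bmod k$ equals $x_j$, for $i-k<j\le i$. The states $s_{i-1}$ and $s_i$ can differ only in coordinate $i\bmod k$.

The \emph{walk} $W(\bx)$ is obtained from $s_0s_1\cdots s_{n+k}$ by collapsing each run of equal states to one state. It is a word over $V$ of length at most $N=n+k+1$.

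\begin{theorem}\label{thm:walk}
Let $\bx$ and $\by$ have length at least $k$, and take $\ell=2k+1$.
\begin{enumerate}
\item $W(\bx)=W(\by)$ if and only if $\rt(\bx)=\rt(\by)$.
\item If $\by$ results from $\bx$ by one general error, then $d(W(\bx),W(\by))\le1$.
\item For all but an $o(1)$ fraction of $\bx\in\ir(n)$, the walk $W(\bx)$ is $\lceil\log^2N\rceil$-repeat-free.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:walk}.

\begin{example}
Let $q=3$ and $k=2$, and write each state with its odd coordinate first. A $k$-ND turns $\bx=010222$ into $\by=010\underline{12}222$. We have
\[
W(\bx)=(\#\#,\,0\#,\,01,\,\underline{02},\,22,\,\#2,\,\#\#),\qquad
W(\by)=(\#\#,\,0\#,\,01,\,\underline{21},\,22,\,\#2,\,\#\#).
\]
The walk keeps its length, but its composition changes.
\end{example}

By Theorem~\ref{thm:walk}, a code corrects any number of $k$-TDs and $t$ general errors whenever the walks of its codewords are at pairwise distance greater than $2t$. It remains to find large sets of walks with this property.

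\section{Error-correcting codes for noisy duplication channels}\label{sec:codes}
We begin with one error. The syndrome below is a VT sum taken over sparse positions, called anchors, which are chosen by the greedy rule of Krieger's marker lemma~\cite{Kri}. An edit that changes the number of anchors is located by this sum to within a bounded distance. Any other edit is located to within a bounded number of anchors, because it changes the total weight of the word.

\begin{construction}\label{con:syn}
Let $V=\{0,\dots,Q-1\}$. Give the letter $j$ the weight $(\ell+1)^j$, and put
\[
P=2\ell(\ell+1)^{Q-1},\qquad T=2P+1,\qquad R=P(Q+1)^T+T.
\]
Pad a word $\bx$ of length at most $N$ on both sides with infinitely many blanks of weight $0$. Position $i$ is \emph{active} if the window $x_i\cdots x_{i+T-1}$ has no period of size at most $P$. Go through the $(Q+1)^T$ possible windows in a fixed order. At each step, declare an \emph{anchor} every active position that has the current window and has no earlier-declared anchor within distance $P$.

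Let $\pi_1<\dots<\pi_J$ be the anchors, and let $B_{\bx}(i)$ be the total weight of the letters up to position $i$. For a constant $c$, put
\[
e_j(\bx)=(\pi_j\bmod c,\ x_{\pi_j-R-\ell}\cdots x_{\pi_j+R+\ell})\in\Z_c\times\Z_{Q+1}^{2R+2\ell+1}.
\]
The syndrome $\chi(\bx)$ consists of
\begin{align}
&|\bx|,\quad J,\quad B_{\bx}(|\bx|)\pmod c,\label{eq:s1}\\
&F(\bx)=\textstyle\sum_{j=1}^JB_{\bx}(\pi_j)\pmod{cN},\label{eq:s2}\\
&\textstyle\sum_{i\in[|\bx|],\ i\equiv h\ (c)}x_i\pmod Q,\qquad h\in\Z_c,\label{eq:s3}\\
&\textstyle\sum_{j\in[J],\ j\equiv h\ (c)}e_j(\bx),\qquad h\in\Z_c.\label{eq:s4}
\end{align}
\end{construction}

\begin{theorem}\label{thm:syn}
If $c$ is large enough in terms of $Q$ and $\ell$, then $\chi$ takes $O(N)$ values, and $\chi(\bx)\ne\chi(\by)$ for all words of length at most $N$ with $0<d(\bx,\by)\le2$.
\end{theorem}
The proof is in Appendix~\ref{app:syn}. Applying $\chi$ to walks gives the code for one error.

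\begin{construction}\label{con:one}
Let $C_1=\{\bx\in\ir(n):\chi(W(\bx))=\chi_0\}$, where $\chi_0$ is chosen to maximize $|C_1|$.
\end{construction}

For several errors, we cut a word into blocks of length about $D=N^{\gamma_t}$ at rare markers, compress the blocks with an inner hash, and protect the results with an outer code. Such schemes go back to~\cite{BGZ}. Here the coordinate of a block is determined by its marker rather than its position, so that every edit changes the hash locally. Conflicts that preserve the markers are handled almost entirely by Lemma~\ref{lem:YD}. A small extra check forces every other conflict to use two edits near markers, which makes such conflicts rarer by a factor of about $D^2$. Coloring the surviving conflicts saves a further factor of about $N/D$. The number of hash values needed is therefore about $N^{2t}/(D^2\cdot N/D)=N^{2t-1}/D$.

Below, $\tO(\cdot)$ hides powers of $\log N$, with exponents that may depend on $V$, $\ell$, $t$, and $\varepsilon$.

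\begin{construction}\label{con:many}
Fix $t\ge2$, $\varepsilon\in(0,1)$, and a prime $p>2t$. Put $D=\lceil N^{\gamma_t}\rceil$, $L=\lceil\log^3N\rceil$, and $c_0=\lceil1/\gamma_t\rceil$. All random choices are independent.
\begin{enumerate}
\item \emph{Inner hash.} Let $D_1=\tO(D)$ be the bound fixed in Appendix~\ref{app:many}. Consider words of length at most $D_1$ over $V$ and three extra symbols, namely $\vdash$, $\dashv$, and a separator. Choose a map $\sigma$ from these words to a field $\F$ of characteristic $p$ that separates distinct words at distance at most $2t-2$. We can take $A=|\F|$ with $D^a\le A=\tO(D^a)$, by Theorem~\ref{thm:syn} if $t=2$ and by greedy coloring if $t\ge3$. Set $\sigma=0$ on longer words. Let $\E$ and $v$ be as in Lemma~\ref{lem:YD}, and put $m=|\E|=A^r$, so that $N/D\le m=\tO(N/D)$.

\item \emph{Markers and blocks.} Declare each word of $V^L$ a \emph{core} with probability $1/D$. A \emph{marker} is a word of $V^{5L}$ whose middle fifth is a core. Enclose each word $\by$ between $\vdash$ and $\dashv$, which count as its first and last markers and are never edited. A \emph{block} of $\by$ runs from the start of one marker to the end of the next.

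\item \emph{Buckets.} Assign each core a uniformly random \emph{bucket} in $[m]$. A marker has the bucket of its core, $\vdash$ and $\dashv$ have bucket $1$, and a block has the bucket of its first marker. The \emph{content} $\by[u]$ lists the blocks of $\by$ in bucket $u$, with separators, in lexicographic order of their first markers. The pairs $(u,\by[u])$, $u\in[m]$, are the \emph{cells} of $\by$.

\item \emph{Main hash.} Let $\G=\F\times\E^{2t-2}\times\F^{r-2}$, so that $|\G|=m^{2t-1}/A$. Let $\G'$ be the smallest $\F_p$-vector space with $|\G'|\ge AD^{2t-2}N^\varepsilon$. Choose a uniformly random bijection $u\mapsto\lambda_u$ from $[m]$ to $\E$, a uniform $\psi(Z)\in\G$ for each marker $Z$, and a uniform value of $\psi'$ in $\G'$ for each possible cell. Put
\[
H(\by)=\Bigl(\sum_u\sigma(\by[u])\,v(\lambda_u)+\sum_{Z\text{ a marker of }\by}\psi(Z),\ \ \sum_u\psi'(u,\by[u])\Bigr).
\]

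\item \emph{Marker check.} Let $Z\in V^{5L}$ be a marker with core $Z^\circ$. Extend $Z$ by up to $6t\ell$ arbitrary letters on each side, and replace one substring of length at most $2t\ell$ by another of length at most $2t\ell$. Let $\cR(Z)$ be the set of all substrings of length $L$ or $5L$ that can arise, so that $|\cR(Z)|=O(L^2)$. View words as polynomials over a sufficiently large prime field of size $O(L^3)$. As in~\cite{Lin}, choose a point $\xi$ at which $Z$ differs from all other members of $\cR(Z)$ of length $5L$, and $Z^\circ$ differs from all other members of length $L$. Put $\tau(Z)=(\xi,Z(\xi),Z^\circ(\xi))$ and $\tau(\vdash)=\tau(\dashv)=0$. If $\by$ has markers $Z_1,\dots,Z_J$ in this order, let
\[
f(\by)=\Bigl(J\bmod(2c_0+1),\ \bigl(\textstyle\sum_{j\equiv h\ (c_0)}\tau(Z_j)\bigr)_{h\in\Z_{c_0}}\Bigr).
\]
\end{enumerate}
Given a set $\cX$ of words, the code is a largest subset of $\cX$ on which $(f,H)$ is constant and whose pairwise distances exceed $2t$.
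\end{construction}

\begin{theorem}\label{thm:many}
Fix $V$, $\ell$, and $t\ge2$. Every set $\cX$ of $\lceil\log^2N\rceil$-repeat-free words over $V$ of length at most $N$ has a subset of size at least
\[
|\cX|\cdot N^{-(2t-1-\gamma_t)-o(1)}
\]
whose pairwise distances exceed $2t$.
\end{theorem}
Appendix~\ref{app:many} proves this by analyzing Construction~\ref{con:many}. We can now state the main result, which is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $k\ge1$ with $q+k\ge4$. Then
\[
\log_qn-O(1)\le\rho_1(n)\le\rho_1^+(n)\le\log_qn+O(1).
\]
The upper bound is attained by $C_1$, which can be encoded and decoded in time polynomial in $n$. For each fixed $t\ge2$,
\[
t\log_qn-O(1)\le\rho_t(n)\le\rho_t^+(n)\le(2t-1-\gamma_t+o(1))\log_qn.
\]
\end{theorem}

In particular, a fixed number of unrestricted substitutions causes no loss of asymptotic rate. Theorem~\ref{thm:many} also applies without duplications. For $\ell=1$, the visible edits are the ordinary insertions, deletions, and substitutions. A union bound shows that all but a fraction $n^2q^{-\log^2n}$ of $\Sigma_q^n$ is $\lceil\log^2n\rceil$-repeat-free. We obtain the following improvement of the coefficient $2t-1$ in~\cite{EG}.

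\begin{corollary}\label{cor:edit}
For fixed $q\ge2$ and $t\ge2$, there are codes $C\subseteq\Sigma_q^n$ correcting any $t$ insertions, deletions, and substitutions with
\[
n-\log_q|C|\le(2t-1-\gamma_t+o(1))\log_qn.
\]
For $t=2$ the coefficient is $11/4$.
\end{corollary}

\section{Conclusion}
We determined, up to an additive constant, the redundancy needed to correct one noisy duplication in the presence of unlimited exact duplications. The answer does not change if the copy is arbitrary, if its direction is unknown, or if the error is an unrestricted substitution. For $t\ge2$ errors we obtained a leading coefficient below $2t-1$, both for this channel and for ordinary edits.

The main open question is whether the coefficient $t$ is achievable for $t\ge2$. Even for $t$ substitutions over a large fixed alphabet, the best general coefficient we know of is $2t-2$~\cite{Yek}. A more modest goal is to increase $\gamma_t$, which is small for $t\ge3$ because Lemma~\ref{lem:YD} requires $r>(2t-2)!$. It would also be useful to make Construction~\ref{con:many} efficient.

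\appendices
\section{Proofs of Lemmas~\ref{lem:power} and~\ref{lem:YD}}\label{app:alg}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:power}]
The Jacobian determinant is $j!\prod_i\delta_i$ times a Vandermonde determinant, so every solution with distinct entries is nonsingular. By B\'ezout's inequality~\cite{Ful}, a system of $j$ equations in $j$ unknowns has at most as many nonsingular solutions as the product of its degrees, which here is $j!$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:YD}]
Write $\lambda=(u_1,\dots,u_r)$ in a basis over $\F$. Let $\zeta$ generate an extension of $\F$ of degree $2t-1\ge3$. Let the first coordinate of $\nu(\lambda)$ be the norm of $u_1+u_2\zeta+u_3\zeta^2$ down to $\F$, and let the others be $u_4^{2t-1},\dots,u_r^{2t-1}$. Then $\nu$ is homogeneous of degree $2t-1$ and vanishes only at $0$.

Suppose that $\sum_{i=1}^{2t}\delta_iv(\lambda_i)=0$, with distinct $\lambda_i$ and with $\delta_i\in\F$ not all zero. The first $2t-1$ coordinates form a Vandermonde system, so every $\delta_i$ is nonzero. Put $\xi_i=(\lambda_i-\lambda_1)/(\lambda_2-\lambda_1)$. Then $\sum_i\delta_i\xi_i^e=0$ for $0\le e\le2t-2$.

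Since $\xi_1=0$ and $\xi_2=1$, the tuple $(\xi_3,\dots,\xi_{2t})$ solves a system as in Lemma~\ref{lem:power} with coefficients in $\F$, and so do its Galois conjugates. The number of conjugates divides the prime $r$ and is at most $(2t-2)!<r$. Hence all $\xi_i$ lie in $\F$.

For $\xi\in\F$, the vector $\nu(\lambda_1+\xi(\lambda_2-\lambda_1))$ is a polynomial in $\xi$ of degree $2t-1$ with leading coefficient $\nu(\lambda_2-\lambda_1)\ne0$. Therefore
\[
0=\sum_i\delta_i\nu(\lambda_i)=\nu(\lambda_2-\lambda_1)\sum_i\delta_i\xi_i^{2t-1}.
\]
Now $\sum_i\delta_i\xi_i^e=0$ for all $0\le e\le2t-1$, which forces every $\delta_i$ to vanish. This is a contradiction.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:walk}}\label{app:walk}
\begin{IEEEproof}
1) A $k$-TD only inserts $k$ repetitions of a state, so $W(\bx)=W(\rt(\bx))$. For an irreducible word, the state first changes at time $1$, and successive changes are between $1$ and $k$ time units apart. The coordinate that changes reveals the time modulo $k$. The walk therefore determines all the times of change, and hence the word.

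2) Suppose first that $k$ symbols are inserted after position $i$. The states $s_i,\dots,s_{i+k}$ are replaced by $2k+1$ states with the same first and last state. Each coordinate is updated once in the old segment, so after collapsing it is a shortest path in the Hamming graph on $V$. If the new collapsed segment has the same composition, then it is a shortest path with the same endpoints and the same vertices. The vertices of a shortest path are ordered by their distance from its start, so the two segments are equal. Otherwise the replacement is a visible edit.

Suppose next that $x_i=g$ is replaced by $g'\ne g$. Write each state as (coordinate $i\bmod k$, remaining coordinates). The states at times $i-1,\dots,i+k$ collapse to the same word as
\[
(x_{i-k},\omega_0),\ (g,\omega_0),\ \dots,\ (g,\omega_h),\ (x_{i+k},\omega_h),
\]
where $\omega_0,\dots,\omega_h$ are distinct. The new segment has $g'$ in place of $g$. Assume that the two collapsed segments have the same composition. If $h\ge1$, then $(g,\omega_0)$ occurs in the new segment, so $g=x_{i-k}$. Likewise $g'=x_{i-k}$, which is impossible. If $h=0$, the same reasoning gives $\{g,g'\}=\{x_{i-k},x_{i+k}\}$, and the two collapsed segments are equal.

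3) Suppose that $\bx\in\ir(n)$ and that $W(\bx)$ has a repeated substring of length $\lceil\log^2N\rceil$. Remove the first $k$ and last $k$ states of this substring, so that no remaining state contains $\#$. As in part 1, the remaining states determine the intervals between their times of change. So $\bx$ has equal substrings of length $L'=\lceil\log^2N\rceil-2k-1$ starting at some positions $i<j$. Given $i$ and $j$, the word is determined by $x_1\cdots x_{j-1}$ and $x_{j+L'}\cdots x_n$, both of which are irreducible. By~\eqref{eq:growth}, there are $O(n^2\theta^{n-L'})=o(|\ir(n)|)$ such words.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:syn}}\label{app:syn}
\begin{IEEEproof}
The bound on the number of values is immediate. In the rest of the proof, implied constants depend on $Q$ and $\ell$ but not on $c$.

Two active positions with the same window are more than $P$ apart, since otherwise the window would have a period of size at most $P$. Hence anchors are more than $P$ apart, and every active position is within distance $P$ of an anchor. Each step of the rule looks only $P$ positions further, so whether $i$ is an anchor depends only on $x_{i-R}\cdots x_{i+R}$. Also, by uniqueness of expansions in base $\ell+1$, a visible edit changes the total weight by some $\beta$ with $0<|\beta|\le P/2$.

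Suppose that $0<d(\bx,\by)\le2$ and $\chi(\bx)=\chi(\by)$. The three integers in~\eqref{eq:s1} differ by $O(1)$ between the two words, so for large $c$ they are equal. Thus $d(\bx,\by)=2$, and both words arise from a word $\bz$ by one visible edit. The two edits change the weight by the same $\beta\ne0$ and the number of anchors by the same $\alpha=O(1)$.

We may assume that the edit $\ba\to\bb$ giving $\bx$ starts at the first position $i$ where the padded words $\bx$ and $\bz$ differ. Indeed, if they agree at the start of the edit, we can remove the common first letter of $\ba$ and $\bb$ when both are nonempty, or rotate the nonempty one and move the edit one place to the right. Define $i'$ in the same way for $\by$, and assume that $i\le i'$.

Anchors of $\bz$ more than $R$ places before the first edit are unchanged in $\bx$. Anchors more than $R$ places after it are shifted, and their prefix weights change by $\beta$. Call the remaining anchors of $\bz$ and $\bx$ \emph{local}. They lie in $I=[i-R,i+\ell+R]$, their prefix weights are $B_{\bz}(i)+O(1)$, and $\bx$ has $\alpha$ more of them than $\bz$. Hence
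\[
F(\bx)-F(\bz)=\alpha B_{\bz}(i)+\beta\cdot\#\{\text{anchors of $\bz$ after $i$}\}+O(1),
\]
and similarly for $\by$. These quantities are $O(N)$, so~\eqref{eq:s2} gives $F(\bx)=F(\by)$ for large $c$. Let $g\le(i'-i)/P+1$ be the number of anchors of $\bz$ in $(i,i']$. Then
\begin{equation}\label{eq:slope}
\alpha\bigl(B_{\bz}(i')-B_{\bz}(i)\bigr)-\beta g=O(1).
\end{equation}
We have $B_{\bz}(i')-B_{\bz}(i)\ge i'-i-1$ and $|\beta|g\le(i'-i+P)/2$. So $\alpha\ne0$ implies $i'-i=O(1)$.

If $\alpha\ne0$ or $i'-i\le2R+2\ell$, then $\bx$ and $\by$ have the same length and differ only within an interval of length $O(1)$. For large $c$, the sums~\eqref{eq:s3} then give $\bx=\by$, a contradiction.

Now let $\alpha=0$ and $i'-i>2R+2\ell$. By~\eqref{eq:slope}, $g=O(1)$. Since $\bx$ and $\by$ have equal lengths and equally many anchors, $e_j(\bx)=e_j(\by)$ for all $j$ outside an interval of length $O(1)$. For large $c$, the sums~\eqref{eq:s4} extend this equality to all $j$.

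Consider the windows of $\bx$ and $\bz$ of length $T$ ending at $i$. They agree except in their last letters. If they had periods $h\le P$ and $h'\le P$, respectively, then
\[
x_i=x_{i-h}=z_{i-h}=z_{i-h-h'}=x_{i-h-h'}=x_{i-h'}=z_{i-h'}=z_i,
\]
which is false. So position $i-T+1$ is active in $\bx$ or in $\bz$, and that word has a local anchor. Because $\alpha=0$, both do.

The anchors of $\by$ up to the end of $I$ are those of $\bz$. Thus, if $\bz$ has $j-1$ anchors before $I$, the $j$th anchors of $\bx$ and of $\by$ both lie in $I$. They are congruent modulo $c$, so they coincide. The windows recorded in $e_j$ contain position $i$, which gives $x_i=y_i=z_i$. This contradicts the choice of $i$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}
We use the notation of Construction~\ref{con:many}, take $N$ large, and fix the constants
\[
\kappa=\lceil2/\varepsilon\rceil,\qquad c_1=4t(c_0+1),\qquad c_2=(2c_1\kappa+1)^{c_1^2\kappa},\qquad\Delta=2t(c_2+1).
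\]
For $\bx\in\cX$, let $\cB(\bx)$ be the set of words within distance $\Delta$ of $\bx$.

\subsection{Patches and typical words}
Suppose that $d(\by,\by')=h$. Merging edits that overlap, we can write
\[
\by=\bu_0\ba_1\bu_1\cdots\ba_s\bu_s,\qquad\by'=\bu_0\bb_1\bu_1\cdots\bb_s\bu_s,
\]
where $|\ba_i|,|\bb_i|\le h\ell$ and the positive integers $d(\ba_i,\bb_i)$ sum to $h$. We call the replacements $\ba_i\to\bb_i$ \emph{patches}. An occurrence of a substring \emph{meets} a patch if it does not lie entirely on one side of it, and is \emph{untouched} if it meets no patch.

Let $L_1$ be a sufficiently large constant multiple of $\log^2N$, so that $L_1=o(L)$. Take two occurrences of one word of length $L_1$ in members of $\cB(\bx)$. They have $\lceil\log^2N\rceil$ consecutive offsets that are untouched in both, relative to $\bx$. These letters come from the same place in $\bx$, because $\bx$ is repeat-free. Consequently, the two occurrences start within $O(1)$ of each other, and every member of $\cB(\bx)$ is $L_1$-repeat-free. In particular, its markers have distinct cores, and it is determined by its cells.

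A \emph{potential core} is a core that occurs in some member of $\cB(\bx)$. Its position is determined up to $O(1)$. Call $\bx$ \emph{typical} if the following hold.
\begin{itemize}
\item[(T1)] At most $c_0$ potential cores can start in any interval of length $10L$.
\item[(T2)] At most $\tO(1)$ potential cores can start in any interval of length $D$.
\item[(T3)] All blocks of members of $\cB(\bx)$ have length at most $DL$.
\item[(T4)] Each bucket contains $\tO(1)$ potential cores.
\end{itemize}
Each $\bx\in\cX$ is typical with probability $1-o(1)$. Indeed, only $O(L^\Delta)$ words of length $L$ can start at a given position in members of $\cB(\bx)$. So (T1) fails with probability $\tO(N/D^{c_0+1})=o(1)$, and (T2) follows from the Chernoff bound. The same bound shows that every substring of $\bx$ of length $\lceil D\log^2N\rceil$ contains at least $\log N$ markers. By (T1), $\Delta$ patches destroy only $O(1)$ of them, which gives (T3). Finally, $\tO(N/D)$ potential cores are thrown into $m\ge N/D$ buckets, so the Chernoff bound gives (T4), with a bound independent of $m$.

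By (T3) and (T4), for typical $\bx$ the contents of members of $\cB(\bx)$ have length $\tO(D)$. This bound is the $D_1$ of the construction.

\subsection{Bubbles}
\begin{lemma}\label{lem:bubble}
Let $\by$ and $\by'$ be $L_1$-repeat-free, with $d(\by,\by')\le2t$. Their common markers occur in the same order. Let $Y_i$ and $Y_i'$ be the segments of $\by$ and $\by'$ from the start of the $i$th common marker to the end of the next one. Then $\sum_id(Y_i,Y_i')\le d(\by,\by')$.
\end{lemma}
\begin{IEEEproof}
Fix patches from $\by$ to $\by'$. Each common marker $Z\in V^{5L}$ contains an untouched stretch of length $L_1$ in $\by$. Since $\by'$ is repeat-free, the image of any such stretch is the corresponding stretch of $Z$ in $\by'$. So $Z$ is displaced by $O(1)$. Two common markers that start within $O(1)$ of each other share an untouched stretch and have the same displacement. Hence the order is preserved.

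Cut both words after the first letter of the first such stretch in each common marker, and also at $\vdash$ and $\dashv$. The cuts are in weakly increasing order. The segments $Y_i$ and $Y_i'$ are obtained from the pieces between two consecutive cuts by adding the same prefix and the same suffix. Each patch lies in just one piece, and the inequality follows.
\end{IEEEproof}

Adapting a term from~\cite{EG}, we call the pairs $(Y_i,Y_i')$ with $Y_i\ne Y_i'$ \emph{bubbles}. The \emph{weight} of a bubble is $d(Y_i,Y_i')$. The blocks in bubbles are exactly the blocks that are not common to $\by$ and $\by'$. The markers of a bubble other than its first and last are \emph{interior}, and these are exactly the markers that are not common. A bubble without interior markers is \emph{plain}; it replaces one block by another with the same two markers.

For each bubble $(Y,Y')$, fix patches from $Y$ to $Y'$, depending only on these two words. Every interior marker meets one of them, since otherwise it would be common. A patch is \emph{critical} if it meets an interior marker of $Y$ or of $Y'$.

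The \emph{move} from $\by$ to $\by'$ is its set of bubbles. It has at most $2t$ patches, and it \emph{involves} the buckets of all markers in its bubbles. If both words lie in $\cB(\bx)$ for a typical $\bx$, then (T1) shows that the move involves at most $c_1$ buckets.

Identify a word with the indicator vector of its cells over $\F_p$. The \emph{vector} of the move is $\by'-\by$. It is supported on involved buckets, and $H(\by')-H(\by)$ is an $\F_p$-linear function of it.

\begin{lemma}\label{lem:transplant}
Take some of the bubbles $(Y,Y')$ of a move. Suppose that $\bw$ is within distance $\Delta-2t$ of a word of $\cX$ and has all the blocks of their sides $Y$. Then exchanging these blocks for those of the sides $Y'$ gives the blocks of a word $\bw'$. The distance $d(\bw,\bw')$ is at most the total weight of the chosen bubbles, and these are the bubbles from $\bw$ to $\bw'$.
\end{lemma}
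\begin{IEEEproof}
The markers of $\bw$ are distinct, so the blocks of $Y$ are consecutive in $\bw$ and $Y$ is a substring of $\bw$. Replace it by $Y'$. Since $Y$ and $Y'$ have the same first and last markers, all other blocks are unchanged. The result is again repeat-free, so we can continue with the next bubble. The markers of $\bw'$ are distinct as well, so the markers not common to $\bw$ and $\bw'$ are exactly the interior markers of the chosen bubbles.
\end{IEEEproof}

\subsection{The marker check}
\begin{lemma}\label{lem:flag}
Let $\by$ be typical and $d(\by,\by')\le2t$. If the move from $\by$ to $\by'$ has exactly one critical patch, then $f(\by)\ne f(\by')$.
\end{lemma}
\begin{IEEEproof}
Let $(Y,Y')$ be the bubble containing this patch. Let $Z_1,\dots,Z_e$ and $Z_1',\dots,Z_{e'}'$ be the interior markers of $Y$ and $Y'$. They all meet this patch and no other patch of the bubble, and $e,e'\le c_0$ by (T1). The marker sequence of $\by'$ is that of $\by$ with the first list replaced by the second. If $e\ne e'$, the first component of $f$ changes. So let $e=e'\ge1$. It suffices to prove that $\tau(Z_1)\ne\tau(Z_1')$.

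Let $o$ and $o'$ be the starting positions of $Z_1$ and $Z_1'$ relative to the start of the patch. We claim that $|o-o'|\le3L/2$. If not, assume by symmetry that $o'>o+3L/2$.

Suppose that the core of $Z_1$ lies to the left of the patch. Then the window of length $5L$ at offset $o$ in $Y'$ is a marker with the same core. It precedes $Z_1'$, so it is the first marker of $Y'$, and hence of $Y$. Then $\by$ has two markers with the same core, which is impossible.

Hence $o>-3L$, and the core of every $Z_i'$ lies to the right of the patch. The part of $Z_i'$ to the right of the patch also appears in $Y$. The window of length $5L$ in $Y$ ending with that part starts after the start of $Z_1$, and it is a marker with the same core as $Z_i'$. It is not the last marker of $Y$, for then $\by'$ would have two markers with the same core. So $Y$ has at least $e+1$ interior markers. This contradiction proves the claim.

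By the claim, the core of $Z_1'$ belongs to $\cR(Z_1)$. If it differs from the core of $Z_1$, then $\tau(Z_1)\ne\tau(Z_1')$ by the choice of $\xi$. If the cores are equal, take an untouched stretch of length $L_1$ in the core of $Z_1'$. It occurs only once in $\by$, so $|o-o'|\le2t\ell$. Then $Z_1'\in\cR(Z_1)\setminus\{Z_1\}$, and again $\tau(Z_1)\ne\tau(Z_1')$.
\end{IEEEproof}

\subsection{The conflict graph}
A typical word $\bx\in\cX$ is \emph{good} if $H(\bx')\ne H(\bx)$ for all $\bx'$ with $0<d(\bx,\bx')\le t$. Fix the cores and buckets, and suppose that $\bx$ is typical. If $\bx'$ has the same markers as $\bx$, then between $1$ and $t$ contents change, each by distance at most $t\le2t-2$. Their $\sigma$-values change, so $H(\bx')\ne H(\bx)$ by Lemma~\ref{lem:YD}. If the markers differ, then $H(\bx')=H(\bx)$ with probability $1/(|\G||\G'|)\le N^{-(2t-1-\gamma_t)}$. There are $O(N^t)$ words $\bx'$, so $\bx$ is good with probability $1-o(1)$.

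The \emph{conflict graph} joins two distinct good words if they are at distance at most $2t$ and have the same value of $(f,H)$. The move along each edge is of one of two types:
\begin{itemize}
\item a \emph{marker move}, which has at least two critical patches;
\item a \emph{silent move}, whose bubbles are all plain and change only one content, without changing its $\sigma$-value.
\end{itemize}
Indeed, if some bubble is not plain, Lemma~\ref{lem:flag} gives the first type. If all are plain, the $\psi$ terms cancel and at most $2t$ contents change. By Lemma~\ref{lem:YD}, no $\sigma$-value changes. Each changed content then accounts for weight at least $2t-1$, so there is only one.

\subsection{Witnesses}
A \emph{witness} for a typical $\bx$ is a sequence of pairs $(\bw_i,\bw_i')$, $i\in[s]$, of members of $\cB(\bx)$, where $\kappa\le s\le c_1\kappa$, with the following properties.
\begin{itemize}
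\item[(W1)] Each pair is at distance at most $2t$ and gives a marker move or a silent move. The $s$ vectors are linearly independent.
\item[(W2)] Each cell of $\bw_i$ is a cell of $\bx$ or lies in the support of the vector of an earlier pair.
\item[(W3)] The graph joining two of the moves when they involve a common bucket is connected.
\end{itemize}
The set of witnesses does not depend on $\lambda$, $\psi$, or $\psi'$. A witness \emph{survives} if $H(\bw_i)=H(\bw_i')$ for all $i$.

\begin{lemma}\label{lem:witness}
Fix cores and buckets for which $\bx$ is typical. The probability that some witness for $\bx$ survives is $o(1)$.
\end{lemma}
\begin{IEEEproof}
\emph{Free patches.} The \emph{location} of a patch is its position in $\bw_i$, divided by $D$ and rounded up. There are $O(m)$ locations. Two locations are \emph{related} if some bucket contains a potential core within distance $DL^2$ of the first and a potential core within that distance of the second. Here $\vdash$ and $\dashv$ count as potential cores. By (T2) and (T4), each location is related to $\tO(1)$ locations. Bubbles have length $O(DL)$, so two patches have related locations whenever their bubbles involve a common bucket.

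By (W3), we can put the moves in a \emph{connected order}, in which each move after the first shares a bucket with an earlier one. The \emph{marker vector} of a move is the difference of the indicator vectors, over $\F_p$, of its new and old sets of markers. Call a marker move \emph{dependent} if its marker vector is in the span of those preceding it in the connected order, and \emph{independent} otherwise. The first move is not dependent.

List all patches, move by move, in the connected order. In a dependent move, start with the patches of the bubbles that are not plain. In every other move after the first, start with a patch whose bubble shares a bucket with an earlier move. A patch is \emph{free} if its location is unrelated to those of all earlier patches in the list. Let $j_i$ be the number of free patches of move $i$. Except that the first move may have one more, we have $j_i\le2t-1$ for independent moves and $j_i=0$ for silent moves.

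In a dependent move, every interior marker is an interior marker of an earlier move. So all free patches lie in plain bubbles, and $j_i\le2t-2$. The blocks containing the free patches lie in $j_i$ distinct buckets, which we also call free. No earlier move involves these buckets, and neither does any bubble of this move that is not plain. The content of a free bucket is thus changed only by plain bubbles, of total weight at most $2t-2$. Hence its $\sigma$-value changes.

\emph{Counting.} There are $O(1)$ choices for $s$, the connected order, the kinds of the moves, and the pattern of free and critical patches. Fix them. The locations can be chosen in $\tO(m^{\sum_ij_i})$ ways. Now choose the pairs in their original order. By (W2), there are $O(1)$ choices for $\bw_i$.

For a marker move, a critical patch lies within $O(L)$ of a potential core, so by (T2) it has $\tO(1)$ choices at its location. Every other patch has $O(D)$ choices, and the end markers of the bubbles have $\tO(1)$ choices. This gives $\tO(D^{2t-2})$ choices for $\bw_i'$.

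For a silent move, the bucket has $\tO(1)$ choices. Its new content is within distance $1$ of a word that is within distance $2t-1$ of the old content. There are $\tO(D^{2t-1})$ such words. Each is within distance $1$ of at most one content with the prescribed $\sigma$-value, because $\sigma$ separates contents at distance at most $2$. This gives $\tO(D^{2t-1})$ choices for $\bw_i'$.

\emph{Probability.} Fix a witness. By (W1), the second components of $H$ agree for all pairs with probability $|\G'|^{-s}$, independently of $\lambda$ and $\psi$.

Suppose that the first components agree. For a dependent move $i$, subtract the linear combination of earlier moves that cancels its marker vector. The $\psi$ terms disappear, leaving an equation $\sum_u\delta_uv(\lambda_u)=0$ with fixed coefficients $\delta_u\in\F$. It contains only buckets involved by this move or earlier ones, and $\delta_u\ne0$ at the $j_i$ free buckets. Reveal the labels $\lambda_u$ move by move, with those of the free buckets last in each move. Apply Lemma~\ref{lem:power} to the coordinates $\lambda,\dots,\lambda^{j_i}$ of $v$. The equation holds with conditional probability $O(m^{-j_i})$.

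Finally, condition on all the labels. The independent moves have linearly independent marker vectors. So over the choice of $\psi$, their first components agree independently, each with probability $|\G|^{-1}$.

Combining the counts and the probabilities, an independent, a dependent, and a silent move contribute factors of at most
\[
\tO\Bigl(\frac{m^{2t-1}D^{2t-2}}{|\G||\G'|}\Bigr),\qquad
\tO\Bigl(\frac{D^{2t-2}}{|\G'|}\Bigr),\qquad
\tO\Bigl(\frac{D^{2t-1}}{|\G'|}\Bigr),
\]
respectively, and the first move contributes an additional factor $m$. Each displayed factor is $\tO(N^{-\varepsilon})$, because $|\G|=m^{2t-1}/A$, $|\G'|\ge AD^{2t-2}N^\varepsilon$, and $A\ge D$. The expected number of surviving witnesses is therefore $\tO(mN^{-\varepsilon\kappa})=o(1)$.
\end{IEEEproof}

\subsection{Coloring}
\begin{lemma}\label{lem:color}
If $\bx$ is good and has no surviving witness, then its component in the conflict graph can be properly colored with $c_2$ colors.
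\end{lemma}
\begin{IEEEproof}
Orient and order the edges of the component so that each starts at $\bx$ or at an endpoint of an earlier edge. Call an edge \emph{new} if its vector is not in the span of the earlier vectors, and \emph{old} otherwise. At each stage, the new edges so far split into \emph{clusters}, which are the connected components under the relation of involving a common bucket. Different clusters involve disjoint sets of buckets. For every word $\by$ reached so far, $\by-\bx$ is in the span of the new edges. So each cell of $\by$ is a cell of $\bx$ or lies in the support of a new edge.

We first show that all buckets involved by an old edge $\by\to\by'$ belong to one current cluster. Apply the linear map that sends a cell to the formal sum of its blocks. It shows that each block in a bubble of this edge also lies in a bubble of an earlier new edge, and that edge involves the buckets of both markers of the block. Hence each bubble has all its buckets in one cluster.

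The restriction of $\by'-\by$ to the buckets of a cluster is a linear combination of the edges of that cluster, so it causes no change in $H$. If the bubbles belonged to two or more clusters, then those in one of the clusters would have total weight at most $t$. By Lemma~\ref{lem:transplant}, applying only these bubbles to $\by$ would give a different word within distance $t$ and with the same $H$. This is impossible, since $\by$ is good.

Next, suppose that some cluster reaches $\kappa$ or more edges, and stop at the first stage when this happens. The last edge merges at most $c_1$ smaller clusters, so this cluster has at most $c_1\kappa$ edges. Let $U$ be its set of buckets, so that $|U|\le c_1^2\kappa$. Every edge so far involves only buckets in $U$ or only buckets outside $U$.

For each word $\by$ reached so far, let $\by^U$ consist of the cells of $\by$ in $U$ and the cells of $\bx$ outside $U$. There are at most $c_2$ distinct such sets, and they are connected to $\bx=\bx^U$ by the images of the edges inside $U$. Apply Lemma~\ref{lem:transplant} along shortest paths from $\bx$ in this graph. It shows that each $\by^U$ is the set of cells of a word within distance $2tc_2$ of $\bx$, and that the image of an edge inside $U$ has the same bubbles and vector as the edge itself. The images of the edges of the cluster thus form a surviving witness for $\bx$, a contradiction.

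So every final cluster has fewer than $\kappa$ edges. The cells in its buckets therefore take at most $c_2$ joint values over the whole component. Number these values by distinct elements of $\Z_{c_2}$, and color each word by the sum of its numbers over all clusters. Every edge changes the value of exactly one cluster, so this coloring is proper.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:many}]
Each $\bx\in\cX$ is good and has no surviving witness with probability $1-o(1)$. Hence, for some outcome of the random choices, at least half of $\cX$ lies in components that can be colored with $c_2$ colors. Among these words, those with the same color and the same $(f,H)$ are at pairwise distance greater than $2t$. The number of such classes is at most
\[
\tO(|\G||\G'|)=\tO(m^{2t-1}D^{2t-2}N^\varepsilon)=\tO(N^{2t-1-\gamma_t+\varepsilon}).
\]
Take the largest class. Since $\varepsilon>0$ is arbitrary, the theorem follows.
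\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{IEEEproof}
\emph{Upper bounds.} By Theorems~\ref{thm:walk} and~\ref{thm:syn}, $C_1$ corrects any number of $k$-TDs and one general error. Its size is $\Omega(|\ir(n)|/n)$, which is $\Omega(M(n)/n)$ by~\eqref{eq:growth}. For $t\ge2$, apply Theorem~\ref{thm:many} to the set of repeat-free walks of words in $\ir(n)$. This set has size $\Omega(M(n))$ by Theorem~\ref{thm:walk}.

\emph{Algorithms for $C_1$.} The decoder computes the walk of the received word and tests the $O(n)$ words of length at most $N$ within distance $1$ of it. Exactly one has syndrome $\chi_0$, and the codeword is read from it as in Appendix~\ref{app:walk}. For encoding, note that irreducibility and $\chi(W(\bx))$ can be computed in one pass over $\bx$ with $O(\log n)$ bits of memory. Dynamic programming therefore counts, in polynomial time, the irreducible words with a given prefix and syndrome. This finds $\chi_0$ and gives an enumerative encoder onto $C_1$, together with its inverse~\cite{Cov}.

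\emph{Lower bound.} Let $C\subseteq\Sigma_q^n$ correct any number of $k$-TDs and $t\ge1$ $k$-NDs. Its codewords have distinct roots, so only $O(\theta^{n/2})$ of them have roots shorter than $n/2$. For every other codeword $\bx$, the walk $W(\bx)$ has at least $h=\lfloor n/(2k)\rfloor-1$ positions whose states contain no $\#$.

Consider one such position, with state $s=s_i$, and let $\bv=x_{i-k+1}\cdots x_i$. One $k$-TD followed by one $k$-ND turns $\bv$ into $\bv\bv'\bv$. This inserts the two states $s',s$ after $s$ in the walk, where $s'$ can be any of the $k(q-1)\ge2$ neighbors of $s$ that contain no $\#$. Choose $s'$ different from the successor of $s$ in $W(\bx)$.

Do this at any $t$ of the $h$ positions, working from right to left. Different sets of positions give different walks, as is seen at the first position that belongs to only one of the sets. We obtain $\binom ht$ distinct walks of descendants of $\bx$ of length $n+2kt$.

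Different codewords give disjoint sets of walks, because two words with the same walk have a common descendant under $k$-TDs. Therefore
\[
\bigl(|C|-O(\theta^{n/2})\bigr)\binom ht\le M(n+2kt)=O(M(n)).
\]
Hence $|C|=O(M(n)/n^t)$, and $\rho_t(n)\ge t\log_qn-O(1)$.
\end{IEEEproof}

\end{document}
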